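\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ka}{\mathfrak{a}}

\title[Bounded generation of Hecke algebras]{Bounded generation of Hecke algebras and uniform multiplicity one for newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For large squarefree $N$, the rational Hecke algebra of weight $k$ and level $N$ is generated by $O(\varepsilon^{-2})$ operators $T_p$ with $p\leq k^{O(1)}N^{\varepsilon}$, and also by a single $T_p$ with $p\leq(kN)^{O(1)}$. We deduce both statements from a power-saving bound for the number of primes at which two newforms have the same Hecke eigenvalue up to sign. The bound applies from $k^{O(1)}N^{\varepsilon}$ onward, however large the coefficient fields are. Its proof uses the recent zero-free half-plane for Hecke $L$-functions.
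\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $k\geq2$ be even, let $N\geq1$, and let $\mathbb{T}_k(N)$ be the $\Q$-algebra generated by the Hecke operators $T_n$ with $(n,N)=1$ acting on $S_k(\Gamma_0(N))$. The algebra $\mathbb{T}_k(N)\otimes\C$ is a product of copies of $\C$, one for each newform of weight $k$ and level dividing $N$. A set of operators $T_p$ therefore generates $\mathbb{T}_k(N)$ exactly when their eigenvalues separate these newforms. How few primes suffice, and how small can they be?

Sturm's theorem \cite{Sturm} shows that the first $kN^{1+o(1)}$ Fourier coefficients determine a form. When the weight and one of two newforms are fixed, the subconvexity bound of Kowalski, Michel, and VanderKam \cite{KMV} shortens this range to $N^{1-\delta}$. Goldfeld and Hoffstein \cite{GH} showed that the generalized Riemann hypothesis (GRH) for Rankin--Selberg $L$-functions shortens it to a power of $\log N$, and Duke and Kowalski \cite{DK} obtained unconditional results of that strength outside a small exceptional set of forms. In all of these results, the number of coefficients grows with $N$. In the other direction, for squarefree $N$, the work of Rajan \cite{Rajan} implies that a single $T_p$ generates $\mathbb{T}_k(N)$ for a set of primes of density one; see also Koo, Stein, and Wiese \cite{KSW}. These density theorems give no bound for the first such prime.

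We prove that boundedly many primes of size $N^{\varepsilon}$ suffice in each fixed weight, and that one prime of polynomial size suffices. Implied constants are absolute throughout.

\begin{theorem}
\label{thm:Hecke}
There is an absolute constant $A\geq1$ such that the following statements hold for all even $k\geq2$ and all squarefree $N\geq1$.
\begin{enumerate}
\item If $0<\varepsilon\leq1$ and $N$ is sufficiently large in terms of $\varepsilon$, then $\mathbb{T}_k(N)$ is generated as a $\Q$-algebra by $O(\varepsilon^{-2})$ operators $T_p$ with $p\leq k^AN^{\varepsilon}$.
\item There is a prime $p\leq(kN)^A$ such that $\mathbb{T}_k(N)=\Q[T_p]$. In particular, $T_p$ has no repeated eigenvalue on the new subspace of $S_k(\Gamma_0(N))$.
\end{enumerate}
\end{theorem}

The proof uses the following recent theorem of Cureton and Thorner \cite[Theorem 1.1 and Corollary 1.2]{CT}, which extends work of OpenAI \cite{OpenAI}. For every number field and every finite order Hecke character $\chi$ of that field,
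\begin{equation}
\label{eqn:QRH}
L(s,\chi)\neq0\qquad\text{for}\qquad\mathrm{Re}(s)>\theta:=\tfrac{31}{32}.
\end{equation}
Liu \cite{Liu} has since lowered $\theta$ below $\frac78$. These three papers are currently preprints. We need nothing from them beyond \eqref{eqn:QRH}, and any absolute $\theta<1$ would serve. We use no zero-free region for the $L$-functions of the newforms themselves.

\cref{thm:Hecke} comes from a result about pairs of newforms of arbitrary weights and levels. Let $\mathcal{H}(k,N)$ be the set of normalized newforms
\[
f(z)=\sum_{n\geq1}a_f(n)e^{2\pi inz},\qquad a_f(n)=\lambda_f(n)n^{\frac{k_f-1}{2}},
\]
with trivial character, weight $k_f\leq k$, level $N_f\leq N$, and no complex multiplication (CM). Write $f\sim g$ if there is a Dirichlet character $\psi$ with $\lambda_g(p)=\psi(p)\lambda_f(p)$ for all but finitely many $p$. For $f\not\sim g$, define
\[
\pi_{f,g}(x)=\#\{p\leq x\colon p\nmid N_fN_g,~\lambda_f(p)^2=\lambda_g(p)^2\}.
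\]

For fixed $f$ and $g$, Rajan's theorem gives $\pi_{f,g}(x)=o(x/\log x)$; see also Murty and Pujahari \cite{MP}. Thorner's joint Sato--Tate theorem \cite{Thorner} gives an effective version, but it saves less than a power of $x$ and does not apply when $x$ is a small power of $N$. Under GRH, Serre's method \cite{Serre} saves a power of $x$, with constants depending on the Galois representations of $f$ and $g$. To treat all pairs at once, we need a power saving that depends neither on the images of these representations nor on the coefficient fields.

\begin{theorem}
\label{thm:pairs}
There are absolute constants $A\geq1$ and $0<c\leq1$ with the following properties.
\begin{enumerate}
\item Let $f,g\in\mathcal{H}(k,N)$ with $f\not\sim g$. If $x\geq(k\log3N)^A$, then
\[
\pi_{f,g}(x)\ll u\,x^{1-c/u},\qquad\text{where}\quad u=\frac{\log Nx}{\log x}.
\]
\item Let $0<\varepsilon\leq1$, and let $N$ be sufficiently large in terms of $\varepsilon$. There is a set $\mathcal{P}$ of $O(\varepsilon^{-2})$ primes $p\leq k^AN^{\varepsilon}$, none dividing $N$, such that for all $f,g\in\mathcal{H}(k,N)$ with $f\not\sim g$, some $p\in\mathcal{P}$ satisfies $p\nmid N_fN_g$ and $\lambda_f(p)^2\neq\lambda_g(p)^2$.
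\end{enumerate}
\end{theorem}

\begin{remark}
The number of primes in \cref{thm:pairs}(2) must be $\gg\varepsilon^{-1}$. Indeed, the curves $y^2+xy=x^3+a$ with $a(432a+1)$ squarefree have conductor $a(432a+1)$. They provide $\gg N^{1/2}$ pairwise inequivalent forms in $\mathcal{H}(2,N)$, and $a_f(p)$ takes only $O(\sqrt{p})$ values on these forms. We do not close the gap between $\varepsilon^{-1}$ and $\varepsilon^{-2}$, and our method does not replace $k^A$ by $k^{\varepsilon}$.
\end{remark}

\begin{proof}[Proof of \cref{thm:Hecke}]
At each prime, a newform of squarefree level and trivial character is either unramified or an unramified twist of the Steinberg representation. Its twist by a character ramified at $p$ thus has level divisible by $p^2$. Hence such forms have no CM, and distinct ones are inequivalent. Part (1) now follows from \cref{thm:pairs}(2).

For part (2), note that Sturm's theorem gives $\dim S_{k'}(\Gamma_0(M))\leq k'M^2$, so
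\begin{equation}
\label{eqn:count}
|\mathcal{H}(k,N)|\leq(kN)^3.
\end{equation}
If $x=(kN)^A$, then $u\leq2$. Summing \cref{thm:pairs}(1) over all pairs, we see that all but $O((kN)^6x^{1-c/2})$ primes $p\leq x$ are coprime to $N$ and separate the newforms of weight $k$ and level dividing $N$. After enlarging $A$, this leaves at least one prime.
\end{proof}

We prove \cref{thm:pairs} by combining two estimates. Define the number fields
\[
F_f=\Q(\lambda_f(p)^2\colon p\nmid N_f),\qquad F_{f,g}=F_fF_g.
\]
The first estimate is strong when $F_{f,g}$ has small degree, and the second when it has large degree.

\begin{theorem}
\label{thm:degree}
There is an absolute constant $B\geq1$ with the following properties. Let $f,g\in\mathcal{H}(k,N)$ with $f\not\sim g$, let $d=[F_{f,g}:\Q]$, and let $x\geq2$.
\begin{enumerate}
\item If $L\geq(dk\log3N)^B$, then $\pi_{f,g}(x)\ll x/L+L^Bx^{\theta}$.
\item If $j\geq1$ is an integer with $x^j\geq(kN)^B$, then
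\[
\pi_{f,g}(x)\ll x^{1-\frac1j}+jx\Big(\frac{(j\log x)^{30}}{d}\Big)^{\frac{1}{4j}}.
\]
\end{enumerate}
\end{theorem}

For part (1), we apply the Chebotarev density theorem to a finite quotient of an $\ell$-adic Galois group. The residual representations are not enough, since they may have small image, and $f$ and $g$ may be congruent modulo a high power of $\ell$. We instead apply twice a construction from the method of Faltings and Serre (see \cite[\S5]{Faltings}), which reduces the problem to counting zeros of a polynomial over $\mathbb{F}_{\ell}$.

This argument requires a prime of small norm in $F_{f,g}$, so it fails when $d$ is large. In that case the pair $(f,g)$ has many Galois conjugates, whose eigenvalues all agree up to sign on the same set of primes. The large sieve allows few pairs to do this on a given large set, and part (2) follows. Applying the large sieve to products of small primes goes back to Linnik \cite{Linnik}, and to Duke and Kowalski \cite{DK} for automorphic forms. Passing from an average to an individual statement by Galois conjugation is familiar from the work of Rohrlich \cite{Rohrlich}.

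\section{Properties of $L$-functions and newforms}
\label{sec:properties}

We write $D_F$ for the absolute value of the discriminant of a number field $F$. By Minkowski's theorem, $[F:\Q]\ll\log3D_F$.

\subsection{Hecke $L$-functions}

The two lemmas in this subsection are standard consequences of \eqref{eqn:QRH}. Frei, Sofos, and Widmer \cite{FSW} derive a full Chebotarev theorem from such a half-plane; we include short proofs of the cruder statements that we use.

Fix a smooth function $W\colon(0,\infty)\to[0,1]$ which is supported in $[\frac12,4]$ and equals $1$ on $[1,2]$. Let $\chi$ be a primitive finite order Hecke character of $F$ with conductor $\mathfrak{f}$, and let $\delta_{\chi}$ be $1$ or $0$ according as $\chi$ is trivial or not. For $y\geq1$, we have
\begin{equation}
\label{eqn:explicit}
\sum_{\ka}\Lambda_F(\ka)\chi(\ka)W\Big(\frac{\Nm\ka}{y}\Big)=\delta_{\chi}y\int_0^{\infty}W(t)\,dt+O\big(y^{\theta}\log(3D_F\Nm\mathfrak{f})\big).
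\end{equation}
To see this, express the sum as a Mellin integral of $-L'/L(s,\chi)$ and move the contour to $\mathrm{Re}(s)=-\frac12$. The Mellin transform of $W$ is entire and decays rapidly, and there are $O(\log(3D_F\Nm\mathfrak{f})\log(|t|+2))$ nontrivial zeros with ordinate in $[t,t+1]$ \cite[Proposition 5.7]{IK}. By \eqref{eqn:QRH}, their contribution fits in the error term. The trivial zero at $s=0$ and the remaining integral contribute $O(\log(3D_F\Nm\mathfrak{f}))$.

We also note that the ideals above any one rational prime $p$ contribute $O([F:\Q]\log p)$ to the left side of \eqref{eqn:explicit}.

\begin{lemma}
\label{lem:prime}
There is an absolute constant $B_1$ such that if $F$ is a number field and $L\geq(\log3D_F)^{B_1}$, then $F$ embeds in $\Q_{\ell}$ for some prime $\ell\in[L,8L]$.
\end{lemma}

\begin{proof}
Apply \eqref{eqn:explicit} with $\chi$ trivial and $y=2L$. The ideals whose norm is not prime lie above primes $p\leq2\sqrt{y}$, so they contribute $O([F:\Q]\sqrt{y})$. The ideals above divisors of $D_F$ contribute $O([F:\Q]\log D_F)$. If $B_1$ is large, the main term exceeds all of the errors. Thus there is an unramified prime ideal of prime norm $\ell\in[L,8L]$, and the completion of $F$ at this prime is $\Q_{\ell}$.
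\end{proof}

\begin{lemma}
\label{lem:Chebotarev}
Let $K/\Q$ be a finite Galois extension with group $G$, and let $\mathcal{C}\subseteq G$ be stable under conjugation. The number of primes $p\leq x$ with $p\nmid D_K$ and $\mathrm{Frob}_p\in\mathcal{C}$ is
\[
\ll\frac{|\mathcal{C}|}{|G|}x+|G|^2x^{\theta}\log3D_K.
\]
\end{lemma}

\begin{proof}
We use Deuring's reduction. Let $\sigma\in G$ have centralizer $Z$, let $H=\langle\sigma\rangle$, and let $F=K^H$. If $p\nmid D_K$ and $\mathrm{Frob}_p$ is conjugate to $\sigma$, then exactly $|Z|/|H|$ primes of $K$ above $p$ have Frobenius element $\sigma$. They lie above distinct primes of $F$, each with norm $p$ and Artin symbol $\sigma$. By positivity and orthogonality of characters,
\[
\frac{|Z|}{|H|}\sum_{\substack{p\nmid D_K\\ \mathrm{Frob}_p\text{ conjugate to }\sigma}}W\Big(\frac py\Big)\log p\leq\frac{1}{|H|}\sum_{\chi\in\widehat{H}}\overline{\chi}(\sigma)\sum_{(\ka,D_K)=1}\Lambda_F(\ka)\chi(\ka)W\Big(\frac{\Nm\ka}{y}\Big).
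\]
Dropping the coprimality condition changes each inner sum by $O(|G|\log D_K)$, and the conductor-discriminant formula gives $D_F\Nm\mathfrak{f}\leq D_K$ for each $\chi$. By \eqref{eqn:explicit}, the sum over $p$ is therefore $\ll y/|Z|+|G|y^{\theta}\log3D_K$. Now sum over the conjugacy classes in $\mathcal{C}$ and over $y=2^{-i}x\geq1$.
\end{proof}

\subsection{Automorphic $L$-functions}
\label{subsec:automorphic}

Let $f,g\in\mathcal{H}(k,N)$ with $f\not\sim g$. The adjoint lift $\Ad f$ of Gelbart and Jacquet \cite{GJ} is a cuspidal automorphic representation of $\GL_3$ over $\Q$, because $f$ has no CM. Ramakrishnan's product $f\boxtimes g$ \cite[Theorem M]{Ramakrishnan} is a cuspidal automorphic representation of $\GL_4$, because neither form has CM and $f\not\sim g$. Both have trivial central character and analytic conductor $(kN)^{O(1)}$. At each $p\nmid N_fN_g$ they are unramified, they are tempered by Deligne's bound \cite{Deligne2}, and
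\begin{equation}
\label{eqn:lifts}
\lambda_{\Ad f}(p)=\lambda_f(p)^2-1,\qquad\lambda_{f\boxtimes g}(p)=\lambda_f(p)\lambda_g(p).
\end{equation}
The exterior square of the Satake parameter of $f\boxtimes g$ at $p$ is the direct sum of the Satake parameters of $\Ad f$ and $\Ad g$. If $(f',g')$ is another such pair, then the classification theorem of Jacquet and Shalika \cite[Theorem 4.4]{JS} shows that
\begin{equation}
\label{eqn:factors}
f\boxtimes g\cong f'\boxtimes g'\quad\Longrightarrow\quad\Ad f'\cong\Ad f\ \text{ or }\ \Ad f'\cong\Ad g.
\end{equation}

The next lemma is the large sieve of Duke and Kowalski \cite{DK}. We repeat their argument, since we can afford only a logarithmic loss in the diagonal term.

\begin{lemma}
\label{lem:sieve}
Let $m\in\{3,4\}$, let $Q,X\geq2$, and let $M\leq Q$ be a positive integer. Let $\mathcal{F}$ be a finite set of pairwise nonisomorphic cuspidal automorphic representations of $\GL_m$ over $\Q$, with trivial central character and analytic conductor at most $Q$, which are unramified and tempered at every $p\nmid M$. If $(b_n)$ is supported on the squarefree $n\leq X$ coprime to $M$, then
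\[
\sum_{\pi\in\mathcal{F}}\Big|\sum_nb_n\lambda_{\pi}(n)\Big|^2\ll\big(X(\log X)^{15}+|\mathcal{F}|Q^{O(1)}X^{3/4}\big)\sum_n|b_n|^2.
\]
\end{lemma}

\begin{proof}
By duality, it suffices to bound $\max_{\pi}\sum_{\pi'\in\mathcal{F}}|I(\pi,\pi')|$, where
\[
I(\pi,\pi')=\sum_{(n,M)=1}\mu(n)^2\lambda_{\pi}(n)\overline{\lambda_{\pi'}(n)}e^{-n/X}.
\]
Since $|\lambda_{\pi}(p)|^2\leq16$ for $p\nmid M$, we have $I(\pi,\pi)\ll X(\log X)^{15}$. For $\pi\neq\pi'$, write
\[
\prod_{p\nmid M}\Big(1+\frac{\lambda_{\pi}(p)\overline{\lambda_{\pi'}(p)}}{p^s}\Big)=L(s,\pi\times\widetilde{\pi}')\prod_pH_p(s).
\]
Each $H_p(s)$ is a polynomial in $p^{-s}$. For $\mathrm{Re}(s)\geq\frac34$, it is $1+O(p^{-3/2})$ if $p\nmid M$, and it is bounded by $p^{O(1)}$ if $p\mid M$. The function $L(s,\pi\times\widetilde{\pi}')$ is entire, and in the same half-plane it is $\ll(Q(1+|s|))^{O(1)}$ by convexity (see \cite[Section 2.2]{TZ}). Mellin inversion on the line $\mathrm{Re}(s)=\frac34$ gives $I(\pi,\pi')\ll Q^{O(1)}X^{3/4}$.
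\end{proof}

\subsection{Coefficient fields and Galois representations}

For $\sigma\in\mathrm{Aut}(\C)$, let $f^{\sigma}$ be the newform with Fourier coefficients $\sigma(a_f(n))$. This action preserves the weight, the level, the set $\mathcal{H}(k,N)$, and the relation $\sim$. Since $\lambda_f(p)^2=a_f(p)^2p^{1-k_f}$, we have $\lambda_{f^{\sigma}}(p)^2=\sigma(\lambda_f(p)^2)$.

\begin{lemma}
\label{lem:disc}
If $f,g\in\mathcal{H}(k,N)$ and $F=F_{f,g}$, then $\log D_F\ll[F:\Q]\,k\log kN$.
\end{lemma}

\begin{proof}
Let $E\supseteq F$ be the field generated by all Fourier coefficients of $f$ and $g$, let $e=[E:\Q]$, and let $Y=kN^2$. By Sturm's theorem, the full Hecke algebra of any weight at most $k$ and level at most $N$ is spanned by the $T_n$ with $n\leq Y$ \cite{AS}. Hence $E$ has a $\Q$-basis consisting of algebraic integers $a_f(m)a_g(n)$ with $m,n\leq Y$. By Deligne's bound, all conjugates of these numbers have modulus at most $Y^{2k}$. Hadamard's inequality gives $D_E\leq(eY^{4k})^e$. The lemma follows because $e\leq Y^2$ and $D_F^{[E:F]}$ divides $D_E$.
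\end{proof}

Let $G_{\Q}=\mathrm{Gal}(\overline{\Q}/\Q)$, and fix an embedding $\overline{\Q}\to\overline{\Q}_{\ell}$. Deligne \cite{Deligne1} attached to $f$ a continuous representation $\rho_f\colon G_{\Q}\to\GL_2(\overline{\Q}_{\ell})$, defined over a finite extension of $\Q_{\ell}$. At each $p\nmid\ell N_f$ it is unramified, and $\rho_f(\mathrm{Frob}_p)$ has trace $a_f(p)$ and determinant $p^{k_f-1}$. Let $r_f$ be the three-dimensional representation given by conjugation on the matrices of trace zero. Then
\begin{equation}
\label{eqn:trace}
\tr r_f(\mathrm{Frob}_p)=\lambda_f(p)^2-1,\qquad p\nmid\ell N_f.
\end{equation}
We need only the following qualitative information about the images, as in \cite{Rajan}.

\begin{lemma}
\label{lem:dense}
Let $f,g\in\mathcal{H}(k,N)$ with $f\not\sim g$. Then $r_f$ and $r_g$ are irreducible over $\overline{\Q}_{\ell}$, and $\tr r_f-\tr r_g$ does not vanish identically on any coset of any open subgroup of $G_{\Q}$.
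\end{lemma}

\begin{proof}
Since $f$ has no CM, $\rho_f$ is absolutely irreducible on every open subgroup \cite[\S4]{Ribet}. Proper connected algebraic subgroups of $\PGL_2$ are solvable, so the projective image of $\rho_f$ is Zariski dense in $\PGL_2$. Thus $r_f$ is irreducible, and the same holds for $g$.

By Goursat's lemma, the Zariski closure of the image of $G_{\Q}$ in $\PGL_2\times\PGL_2$ is either the whole group or the graph of an automorphism, which must be inner. In the second case, $\rho_g\cong\rho_f\otimes\chi$ for a character $\chi$. Taking determinants gives $\chi^2=\omega^{k_g-k_f}$, where $\omega$ is the cyclotomic character. Then $\psi=\chi\omega^{(k_f-k_g)/2}$ has order at most two, and $\lambda_g(p)=\psi(p)\lambda_f(p)$ for all but finitely many $p$, contrary to assumption.

So the closure is the connected group $\PGL_2\times\PGL_2$, and every coset of an open subgroup has Zariski dense image in it. The lemma follows, since $\tr r_f-\tr r_g$ is the pullback of a nonzero regular function on this group.
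\end{proof}

\section{Proof of \cref{thm:degree}}
\label{sec:degree}

\subsection{A finite quotient that detects nonvanishing}

The bounds in the following lemma depend only on the dimension of the ambient algebra.

\begin{lemma}
\label{lem:quotient}
Let $\mathcal{A}$ be a unital $\Q_{\ell}$-algebra of dimension at most $n$, let $G\subseteq\mathcal{A}^{\times}$ be a compact subgroup, and let $\Delta\colon\mathcal{A}\to\Q_{\ell}$ be linear. Suppose that $\Delta$ does not vanish identically on any coset of any open subgroup of $G$. Then $G$ has an open normal subgroup $H$ of index at most $\ell^{2n}$ such that the proportion of cosets of $H$ containing a zero of $\Delta$ is at most $n^2/\ell$.
\end{lemma}

\begin{proof}
We may assume that $\ell>n^2$. For a compact subgroup $\Gamma\subseteq\mathcal{A}^{\times}$, let $M(\Gamma)$ be its $\Z_{\ell}$-span. This is a bounded subring of $\mathcal{A}$, hence a free $\Z_{\ell}$-module of rank at most $n$. Define
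\[
\Gamma^{\flat}=\ker\big(\Gamma\to(M(\Gamma)/\ell M(\Gamma))^{\times}\big).
\]
This subgroup is open of index at most $\ell^n$ in $\Gamma$, and every element that normalizes $\Gamma$ also normalizes $\Gamma^{\flat}$. Put $G_1=G^{\flat}$ and $H=G_1^{\flat}$. Then $H$ is open and normal in $G$, with index at most $\ell^{2n}$.

Let $R=M(G_1)/\ell M(G_1)$, an $\mathbb{F}_{\ell}$-algebra of dimension at most $n$. The group $U=G_1/H$ embeds in $R^{\times}$ and spans $R$. Since $G_1\subseteq1+\ell M(G)$ is a pro-$\ell$ group, we have $|U|=\ell^m$ for some $m\leq n$. Choose a composition series $U=U_0\supset\cdots\supset U_m=1$ and elements $v_i\in U_{i-1}\setminus U_i$. The map
\begin{equation}
\label{eqn:coordinates}
\{0,\ldots,\ell-1\}^m\to U,\qquad(t_1,\ldots,t_m)\mapsto v_1^{t_1}\cdots v_m^{t_m}
\end{equation}
is a bijection. Each $v\in U$ satisfies $(v-1)^{\ell^m}=0$ in $R$, and hence $(v-1)^n=0$. Therefore
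\[
v^t=\sum_{i=0}^{n-1}\binom ti(v-1)^i.
\]
As $\ell>n$, it follows that \eqref{eqn:coordinates} is a polynomial map $\mathbb{F}_{\ell}^m\to R$ of total degree at most $n^2$.

Fix $\gamma\in G$. By hypothesis, the linear form $y\mapsto\Delta(\gamma y)$ is nonzero on $M(G_1)$, so its image is $\ell^a\Z_{\ell}$ for some $a\in\Z$. Reducing $\ell^{-a}\Delta(\gamma y)$ modulo $\ell$, we obtain a nonzero linear form $\phi\colon R\to\mathbb{F}_{\ell}$. If $y\in G_1$ and $\gamma yH$ contains a zero of $\Delta$, then $\phi$ vanishes at the image of $y$ in $U$.

Since $U$ spans $R$, the polynomial $\phi(v_1^{t_1}\cdots v_m^{t_m})$ is nonzero. By the Schwartz--Zippel lemma, it vanishes on a proportion at most $n^2/\ell$ of $\mathbb{F}_{\ell}^m$. This proves the required bound within $\gamma G_1$, and $\gamma$ was arbitrary.
\end{proof}

\subsection{Proof of \cref{thm:degree}(1)}

Let $F=F_{f,g}$. If $B$ is large, then $L\geq(\log3D_F)^{B_1}$ by \cref{lem:disc}. So \cref{lem:prime} provides a prime $\ell\in[L,8L]$ and an embedding $F\to\Q_{\ell}$. Extend it to $\overline{\Q}\to\overline{\Q}_{\ell}$, and form $r_f$ and $r_g$. By \eqref{eqn:trace} and the density of Frobenius elements, $\tr r_f$ and $\tr r_g$ take values in $\Q_{\ell}$.

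Let $G$ be the image of $r_f\oplus r_g$, and let $\mathcal{A}$ be its $\Q_{\ell}$-span. By \cref{lem:dense} and Burnside's theorem, there are $\gamma_1,\ldots,\gamma_9\in G_{\Q}$ such that the $r_f(\gamma_i)$ form a basis of $\mathrm{M}_3(\overline{\Q}_{\ell})$. The trace pairing is nondegenerate, so $y\mapsto(\tr(y\,r_f(\gamma_i)))_i$ embeds the $\Q_{\ell}$-span of $r_f(G_{\Q})$ in $\Q_{\ell}^9$. The same holds for $g$, and thus $\dim\mathcal{A}\leq18$.

By \cref{lem:dense}, we may apply \cref{lem:quotient} with $n=18$ and $\Delta(y,y')=\tr y-\tr y'$. Let $H$ be the resulting subgroup, and let $K/\Q$ be the extension with Galois group $G/H$. It has degree at most $\ell^{36}$ and is unramified outside $\ell N_fN_g$. By \cite[Proposition 6]{Serre},
\[
\log D_K\leq[K:\Q]\big(\log(\ell N_fN_g)+\log[K:\Q]\big)\ll\ell^{36}\log\ell N.
\]

Let $\mathcal{C}\subseteq G/H$ be the set of cosets containing a zero of $\Delta$. It has density at most $324/\ell$, and it is stable under conjugation because $\Delta$ is a class function on $G$. By \eqref{eqn:trace}, every prime $p\neq\ell$ counted by $\pi_{f,g}(x)$ has $\mathrm{Frob}_p\in\mathcal{C}$. \cref{lem:Chebotarev} now gives
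\[
\pi_{f,g}(x)\ll\frac{x}{\ell}+\ell^{108}x^{\theta}\log\ell N\ll\frac xL+L^{109}x^{\theta}.
\]
This proves part (1) for all sufficiently large $B$.\qed

\subsection{Proof of \cref{thm:degree}(2)}

Fix $\eta\in\{1,-1\}$. It suffices to bound the size of
\[
\mathcal{S}=\{p\leq x\colon p\nmid N_fN_g,~\lambda_g(p)=\eta\lambda_f(p)\}.
\]
The defining condition says that $a_g(p)=\eta p^{(k_g-k_f)/2}a_f(p)$. The weights are even, so this equation is preserved by every $\sigma\in\mathrm{Aut}(\C)$. Thus $\eta\lambda_{f^{\sigma}}(p)\lambda_{g^{\sigma}}(p)=\lambda_{f^{\sigma}}(p)^2$ for all $p\in\mathcal{S}$, and \eqref{eqn:lifts} gives
\begin{equation}
\label{eqn:identity}
|\mathcal{S}|=\eta\sum_{p\in\mathcal{S}}\lambda_{f^{\sigma}\boxtimes g^{\sigma}}(p)-\sum_{p\in\mathcal{S}}\lambda_{\Ad f^{\sigma}}(p)\qquad\text{for every }\sigma.
\end{equation}
We will find one $\sigma$ for which both sums are small.

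By symmetry, we may assume that $[F_f:\Q]\geq\sqrt{d}$. Extend each embedding $F_f\to\C$ to an automorphism $\sigma$ of $\C$. By the definition of $F_f$, the resulting representations $\Ad f^{\sigma}$ are pairwise nonisomorphic. By \eqref{eqn:factors}, each isomorphism class then occurs at most twice among the $f^{\sigma}\boxtimes g^{\sigma}$. We can therefore choose a set $\Sigma$ of at least $\sqrt{d}/2$ automorphisms such that both families
\[
(\Ad f^{\sigma})_{\sigma\in\Sigma}\qquad\text{and}\qquad(f^{\sigma}\boxtimes g^{\sigma})_{\sigma\in\Sigma}
\]
consist of pairwise nonisomorphic cuspidal representations. By \eqref{eqn:count}, $|\Sigma|\leq(kN)^3$.

Let $X=x^j$. For $\pi$ in either family, let $E(\pi)=\sum_n\lambda_{\pi}(n)$, where $n$ runs over the products of $j$ distinct primes in $\mathcal{S}$. We apply \cref{lem:sieve} to each family with $M=N_fN_g$ and $Q=(kN)^{O(1)}$. Since $X\geq(kN)^B$, the diagonal term dominates if $B$ is large, and
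\[
\sum_{\sigma\in\Sigma}\big(|E(\Ad f^{\sigma})|^2+|E(f^{\sigma}\boxtimes g^{\sigma})|^2\big)\ll X^2(\log X)^{15}.
\]
Hence there is a $\sigma\in\Sigma$ such that both $\pi=\Ad f^{\sigma}$ and $\pi=f^{\sigma}\boxtimes g^{\sigma}$ satisfy
\begin{equation}
\label{eqn:good}
|E(\pi)|\ll x^j\Big(\frac{(j\log x)^{30}}{d}\Big)^{\frac14}.
\end{equation}

At most $\binom j2x^{j-1}$ tuples in $\mathcal{S}^j$ have a repeated entry, and $|\lambda_{\pi}(p)|\leq4$ for $p\in\mathcal{S}$. Consequently,
\[
\Big|\sum_{p\in\mathcal{S}}\lambda_{\pi}(p)\Big|^j\leq j!\,|E(\pi)|+j^24^jx^{j-1},\qquad\text{so}\qquad\sum_{p\in\mathcal{S}}\lambda_{\pi}(p)\ll j|E(\pi)|^{\frac1j}+x^{1-\frac1j}.
\]
The implied constant does not depend on $j$. Inserting this bound and \eqref{eqn:good} into \eqref{eqn:identity} proves part (2).\qed

\section{Proof of \cref{thm:pairs}}
\label{sec:pairs}

With $B$ as in \cref{thm:degree}, set
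\[
\kappa=\frac{1}{128B^2},\qquad A=\frac{60}{\kappa},\qquad c=\frac{\kappa}{16B}.
\]

For part (1), let $d=[F_{f,g}:\Q]$. The hypothesis on $x$ says that $k\log3N\leq x^{\kappa/60}$. Suppose first that $d\leq x^{\kappa}$, and put $L=x^{1/(64B)}$. Then $(dk\log3N)^B\leq x^{2\kappa B}=L$, so \cref{thm:degree}(1) gives
\[
\pi_{f,g}(x)\ll x^{1-\frac{1}{64B}}+x^{\frac{63}{64}}\ll x^{1-c}.
\]
This suffices, since $u\geq1$.

Suppose next that $d>x^{\kappa}$, and put $j=\lceil Bu\rceil\leq2Bu$. Since $x\geq k$, we have $x^j\geq(Nx)^B\geq(kN)^B$. We also have $j\log x\leq2B\log Nx\ll x^{\kappa/60}$, so $(j\log x)^{30}/d\ll x^{-\kappa/2}$. \cref{thm:degree}(2) gives
\[
\pi_{f,g}(x)\ll x^{1-\frac1j}+jx^{1-\frac{\kappa}{8j}}\ll u\,x^{1-c/u},
\]
which completes the proof of part (1).

For part (2), let $x=k^AN^{\varepsilon}$. Then $u\leq2/\varepsilon$ and $kN\leq x^{1/\varepsilon}$, and part (1) applies once $N$ is large in terms of $\varepsilon$. Call a prime \emph{bad} for the pair $(f,g)$ if it divides $NN_fN_g$ or satisfies $\lambda_f(p)^2=\lambda_g(p)^2$. If $f\not\sim g$, then the number of bad primes up to $x$ is
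\[
\ll\varepsilon^{-1}x^{1-c\varepsilon/2}+\log N.
\]
Since there are $\gg x/\log x$ primes up to $x$, the bad ones make up a proportion at most $x^{-c\varepsilon/3}$ of them when $N$ is large in terms of $\varepsilon$.

Let $r=\lfloor18/(c\varepsilon^2)\rfloor+1$, and choose $r$ primes up to $x$ independently and uniformly at random. By \eqref{eqn:count}, the expected number of inequivalent pairs in $\mathcal{H}(k,N)$ for which all $r$ primes are bad is at most
\[
(kN)^6x^{-c\varepsilon r/3}\leq x^{6/\varepsilon-c\varepsilon r/3}<1.
\]
For some choice of the primes, there is therefore no such pair. We take $\mathcal{P}$ to be the set of those chosen primes that do not divide $N$.\qed

\begin{thebibliography}{99}

\bibitem{AS}
A.~Agashe and W.~Stein, appendix to J.-C.~Lario and R.~Schoof, \emph{Some computations with Hecke rings and deformation rings}, Experiment. Math. \textbf{11} (2002), 303--311.

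\bibitem{CT}
Cureton and Thorner, \emph{Report: A quasi-Riemann hypothesis for Dedekind zeta functions}, Axiom Math preprint, hexagon:2610.00200v2 (2026).

\bibitem{Deligne1}
P.~Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp.~355, Lecture Notes in Math. \textbf{179}, Springer, 1971, 139--172.

\bibitem{Deligne2}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{DK}
W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, with an appendix by D.~Ramakrishnan, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem{Faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{FSW}
C.~Frei, E.~Sofos, and M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491 (2026).

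\bibitem{GJ}
S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{GH}
D.~Goldfeld and J.~Hoffstein, \emph{On the number of Fourier coefficients that determine a modular form}, Contemp. Math. \textbf{143} (1993), 385--393.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{JS}
H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic forms. II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem{KSW}
K.~T.-L.~Koo, W.~Stein, and G.~Wiese, \emph{On the generation of the coefficient field of a newform by a single Hecke eigenvalue}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 373--384.

\bibitem{KMV}
E.~Kowalski, P.~Michel, and J.~VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. \textbf{114} (2002), 123--191.

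\bibitem{Linnik}
Yu.~V.~Linnik, \emph{A remark on the least quadratic non-residue}, Dokl. Akad. Nauk SSSR \textbf{36} (1942), 119--120.

\bibitem{Liu}
B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835 (2026).

\bibitem{MP}
M.~R.~Murty and S.~Pujahari, \emph{Distinguishing Hecke eigenforms}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1899--1904.

\bibitem{OpenAI}
OpenAI, \emph{The Quasi-Riemann Hypothesis: A zero-free half-plane $\mathrm{Re}\,s>7/8$}, preprint, github.com/openai/math (2026).

\bibitem{Rajan}
C.~S.~Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Internat. Math. Res. Notices (1998), 161--172.

\bibitem{Ramakrishnan}
D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

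\bibitem{Ribet}
K.~A.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem{Rohrlich}
D.~E.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem{Serre}
J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Sturm}
J.~Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.

\bibitem{Thorner}
J.~Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. \textbf{8} (2021), Paper No.~4.

\bibitem{TZ}
J.~Thorner and A.~Zaman, \emph{An unconditional $\GL_n$ large sieve}, Adv. Math. \textbf{378} (2021), 107529.

\end{thebibliography}

\end{document}
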